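\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\DeclareMathOperator{\ran}{range}

\begin{document}

\title[Unitary invariance on noncommutative varieties]
{A direct proof of unitary invariance on noncommutative varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be a proper WOT-closed two-sided ideal of the noncommutative
analytic Toeplitz algebra $F_n^\infty$. Popescu proved that a completely
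non-coisometric row contraction $T$ annihilated by $J$ is determined, up to
unitary equivalence, by its constrained characteristic function
$\Theta_{J,T}$. We give a short proof from the definitions. One finite
telescoping sum expresses the norms of the vectors
$\sum T_\alpha\Delta_Td_\alpha$ in terms of $\Theta_{J,T}$, and the unitary
equivalence is then written down on these vectors. No dilation or model is
used. Popescu's model theorem follows from the same formula.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Po-charact}, Popescu extended the Sz.-Nagy--Foia\c s characteristic
function \cite{SzF} to row contractions, that is, to tuples
$T=[T_1,\ldots,T_n]$ of operators on a Hilbert space $\cH$ with
$\sum_iT_iT_i^*\le I$. A version adapted to tuples satisfying prescribed
relations appeared in \cite{Po-I}. The main theorem of \cite{Po-II} says that
this \emph{constrained characteristic function} classifies the completely
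non-coisometric tuples satisfying the relations. The purpose of this note is
to give a simpler proof of that theorem in its full generality.

Let $\FF_n^+$ be the set of words in $g_1,\ldots,g_n$, with empty word $g_0$.
For $\alpha=g_{i_1}\cdots g_{i_k}$ put $|\alpha|:=k$ and
$T_\alpha:=T_{i_1}\cdots T_{i_k}$, with $T_{g_0}:=I$. The full Fock space
$F^2$ has an orthonormal basis $\{e_\alpha\}_{\alpha\in\FF_n^+}$, and we write
$1:=e_{g_0}$. The left and right creation operators are given by
$S_ie_\alpha:=e_{g_i\alpha}$ and $R_ie_\alpha:=e_{\alpha g_i}$, and
$F_n^\infty$ is the unital WOT-closed algebra generated by $S_1,\ldots,S_n$.

A row contraction $T$ is \emph{completely non-coisometric} (c.n.c.) if $h=0$
is the only vector with $\sum_{|\alpha|=k}\|T_\alpha^*h\|^2=\|h\|^2$ for all
$k$. For such $T$, and for $\varphi\in F_n^\infty$ with
$\varphi1=\sum a_\alpha e_\alpha$, the limit
$$
\varphi(T):=\text{\rm SOT-}\lim_{r\to1^-}\sum_{k=0}^\infty
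\sum_{|\alpha|=k}r^ka_\alpha T_\alpha
$$
exists \cite{Po-funct}. Throughout, $J\ne F_n^\infty$ is a WOT-closed
two-sided ideal of $F_n^\infty$, and $T$ is called \emph{$J$-constrained} if
$\varphi(T)=0$ for all $\varphi\in J$. The existence of this limit is the only
result we quote, and it serves only to state the hypothesis.

In Section 1, we construct the constrained characteristic function
$\Theta_{J,T}$ and prove that
$$
\Bigl\|\sum_\alpha T_\alpha\Delta_Td_\alpha\Bigr\|^2
=\|Pf\|^2-\|\Theta_{J,T}^*Pf\|^2,\qquad f=\sum_\alpha e_\alpha\otimes d_\alpha,
$$
where $\Delta_T$ is the defect operator of $T$ and $P$ is a projection
depending only on $J$. In Section 2, we read off the classification: if the
characteristic functions of $T$ and $T'$ coincide, then, after the defect
spaces are identified,
$T_\alpha\Delta_Td\mapsto T'_\alpha\Delta_{T'}d$ is the required unitary
operator. We also deduce the model theorem of \cite{Po-II}.

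The proof in \cite{Po-II} has four stages. An intertwining relation for the
$F_n^\infty$-functional calculus is derived using the noncommutative von
Neumann inequality. A factorization of $I-\Theta_T\Theta_T^*$ is quoted from
\cite{Po-I} and compressed. A functional model is built. Finally, a
coincidence of characteristic functions is shown to carry one model onto the
other. The later generalization in \cite{Po-bih} also passes through a model.
Here the first stage is replaced by evaluation at the vectors $\varphi1$, the
factorization is proved by a finite cancellation, and the last two stages are
not needed for the classification.

The individual ideas have precedents. The identities in Theorem \ref{energy}
and Corollary \ref{norm} are Popescu's factorizations \cite{Po-I},
\cite{Po-II}, which we reprove, and our operator $L_T$ is the adjoint of his
Poisson kernel \cite{Po-poisson} (see also \cite{Arv}). The cancellation is
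the usual energy balance for a conservative linear system; for systems on
$\FF_n^+$, see Ball and Vinnikov \cite{BV}, and the formal kernel computation
of Ball, Bolotnikov, and Fang \cite[Section 3]{BBF2}. Obtaining a unitary
operator from an equality of norms is the argument of Douglas \cite{Do}. It
underlies the uniqueness theorems in \cite{BBF1}, \cite{BBF2}, which concern
the case $J=\{0\}$; for that case see also Martin and Sampat \cite{MS}.
Commuting tuples are treated by Benhida and Timotin \cite{BT} and by
Bhattacharyya, Eschmeier, and Sarkar \cite{BES}. The latter authors use the
uniqueness of factorizations of a positive kernel on the ball to show that
\emph{weak coincidence}, condition (iii) of Theorem \ref{main}, suffices.
These kernel arguments are the closest to ours. Remark \ref{compare} explains
why they do not apply as they stand to a general ideal.

\section{Poisson kernels and a norm identity}

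In this section, we define the characteristic functions and establish the
formula displayed in the Introduction.

Regard a row contraction $T$ as an operator from
$\cH^{(n)}:=\cH\oplus\cdots\oplus\cH$ to $\cH$, and let
$\pi_i:\cH^{(n)}\to\cH$ be the coordinate maps. Put
$$
\Delta_T:=(I-TT^*)^{1/2},\qquad \Delta_{T^*}:=(I-T^*T)^{1/2},
$$
and let $\cD_T\subseteq\cH$ and $\cD_{T^*}\subseteq\cH^{(n)}$ be the closures
of their ranges. From $T\Delta_{T^*}^2=\Delta_T^2T$ and polynomial
approximation of the square root, we get $T\Delta_{T^*}=\Delta_TT$. Hence
$T\cD_{T^*}\subseteq\cD_T$, $T^*\cD_T\subseteq\cD_{T^*}$, and
\begin{equation}\label{step}
\|\Delta_Td+Tx\|^2+\|\Delta_{T^*}x-T^*d\|^2=\|d\|^2+\|x\|^2,
\qquad d\in\cD_T,\ x\in\cH^{(n)},
\end{equation}
because the mixed terms cancel.

The characteristic function
$\Theta_T:F^2\otimes\cD_{T^*}\to F^2\otimes\cD_T$ is specified by the formal
Fourier series
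\begin{equation}\label{formal}
-I\otimes T+(I\otimes\Delta_T)
\Bigl(I-\sum_{j=1}^nR_j\otimes T_j^*\Bigr)^{-1}
\sum_{i=1}^nR_i\otimes\pi_i\Delta_{T^*}.
\end{equation}
With the inverse expanded as a geometric series, this means that
\begin{equation}\label{theta}
\Theta_T(e_\alpha\otimes u)=-e_\alpha\otimes Tu+
\sum_{i=1}^n\sum_{\beta\in\FF_n^+}
e_{\alpha g_i\beta}\otimes\Delta_TT_\beta^*\pi_i\Delta_{T^*}u,
\qquad u\in\cD_{T^*}.
\end{equation}
We also consider the operator $L_T:F^2\otimes\cD_T\to\cH$ specified by
\begin{equation}\label{L}
L_T(e_\alpha\otimes d)=T_\alpha\Delta_Td,\qquad d\in\cD_T.
\end{equation}
The boundedness of both operators is part of the next result.

\begin{theorem}\label{energy}
For any row contraction $T$, relations \eqref{theta} and \eqref{L} define
contractions, and
$$
\|L_Tf\|^2+\|\Theta_T^*f\|^2=\|f\|^2,\qquad f\in F^2\otimes\cD_T.
$$
\end{theorem}

\begin{proof}
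Given a finite sum $f=\sum e_\alpha\otimes d_\alpha$ with $d_\alpha\in\cD_T$,
put
$$
h_\alpha:=\sum_\beta T_\beta\Delta_Td_{\alpha\beta},\qquad
x_\alpha:=(h_{\alpha g_1},\ldots,h_{\alpha g_n}),\qquad
y_\alpha:=\Delta_{T^*}x_\alpha-T^*d_\alpha\in\cD_{T^*}.
$$
Only finitely many of these vectors are nonzero. Sorting the nonempty words
$\beta$ by their first letter gives $h_\alpha=\Delta_Td_\alpha+Tx_\alpha$. So,
by \eqref{step},
$$
\|h_\alpha\|^2+\|y_\alpha\|^2=\|d_\alpha\|^2+\sum_{i=1}^n\|h_{\alpha g_i}\|^2.
$$
Sum over $\alpha$. Each nonempty word is of the form $\alpha g_i$ in exactly
one way, so after cancellation we are left with
$$
\|h_{g_0}\|^2+\sum_\alpha\|y_\alpha\|^2=\|f\|^2.
$$
Thus $L_Tf:=h_{g_0}$ and $Yf:=\sum e_\alpha\otimes y_\alpha$ extend to
contractions on $F^2\otimes\cD_T$ with $\|L_Tf\|^2+\|Yf\|^2=\|f\|^2$, and
\eqref{L} holds. Finally, for $u\in\cD_{T^*}$ and $f$ as above,
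$$
\langle Y^*(e_\alpha\otimes u),f\rangle=\langle u,y_\alpha\rangle
=-\langle Tu,d_\alpha\rangle+\sum_{i,\beta}
\langle\Delta_TT_\beta^*\pi_i\Delta_{T^*}u,d_{\alpha g_i\beta}\rangle.
$$
This says that $\Theta_T:=Y^*$ satisfies \eqref{theta}.
\end{proof}

Now we bring in the ideal. Let $\cM_J$ be the closed span of $JF^2$, let
$\cN_J:=F^2\ominus\cM_J$, and let $P$ be the orthogonal projection onto
$\cN_J$. The constrained creation operators are $B_i:=PS_i|_{\cN_J}$ and
$W_i:=PR_i|_{\cN_J}$. We use the same letters $P$, $S_i$, $B_i$ for
$P\otimes I$, $S_i\otimes I$, $B_i\otimes I$. It is clear from \eqref{theta}
and \eqref{L} that
\begin{equation}\label{inter}
\Theta_TS_i=S_i\Theta_T\quad\text{and}\quad L_TS_i=T_iL_T,
\qquad i=1,\ldots,n.
\end{equation}
The \emph{constrained characteristic function} is
$$
\Theta_{J,T}:=P\Theta_T|_{\cN_J\otimes\cD_{T^*}}:
\cN_J\otimes\cD_{T^*}\to\cN_J\otimes\cD_T.
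$$

An operator on $F^2$ which commutes with $S_1,\ldots,S_n$ commutes with
$F_n^\infty$, and so leaves $\cM_J$ invariant. By \eqref{inter}, this applies
to every matrix entry of $\Theta_T$ relative to orthonormal bases of the
defect spaces. Therefore $\Theta_{J,T}P=P\Theta_T$, or, taking adjoints,
\begin{equation}\label{restr}
\Theta_{J,T}^*=\Theta_T^*|_{\cN_J\otimes\cD_T}.
\end{equation}
For the same reason, $W_iP=PR_i$. Applying $P$ to \eqref{theta} now shows that
$\Theta_{J,T}$ acts on the total set of vectors $Pe_\alpha\otimes u$ as the
series \eqref{formal} with $W_i$ in place of $R_i$. So our definition agrees
with the one in \cite{Po-II}.

\begin{corollary}\label{norm}
Let $T$ be a $J$-constrained c.n.c.\ row contraction. Then $L_T$ has dense
range, $L_T=L_TP$, and
\begin{equation}\label{key}
\|L_Tf\|^2=\|Pf\|^2-\|\Theta_{J,T}^*Pf\|^2,\qquad f\in F^2\otimes\cD_T.
\end{equation}
\end{corollary}

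\begin{proof}
We have $L_T^*h=\sum e_\alpha\otimes\Delta_TT_\alpha^*h$. Summing the
equalities
$\|\Delta_TT_\alpha^*h\|^2=\|T_\alpha^*h\|^2-\sum_i\|T_{\alpha g_i}^*h\|^2$
gives
\begin{equation}\label{tail}
\sum_{|\alpha|<k}\|\Delta_TT_\alpha^*h\|^2
=\|h\|^2-\sum_{|\alpha|=k}\|T_\alpha^*h\|^2.
\end{equation}
Since $T$ is c.n.c., $L_T^*h=0$ forces $h=0$. Hence $L_T$ has dense range.

Let $\varphi\in J$, with $\varphi1=\sum a_\alpha e_\alpha$, and let
$d\in\cD_T$. As $r\to1^-$, the vectors $\sum r^{|\alpha|}a_\alpha e_\alpha$
converge to $\varphi1$ in $F^2$. By the continuity of $L_T$,
$$
L_T(\varphi1\otimes d)=\lim_{r\to1^-}\sum_{k=0}^\infty\sum_{|\alpha|=k}
r^ka_\alpha T_\alpha\Delta_Td=\varphi(T)\Delta_Td=0.
$$
The vectors $\varphi1$, $\varphi\in J$, are dense in $\cM_J$, because
$\varphi e_\alpha=(\varphi S_\alpha)1$ and $\varphi S_\alpha\in J$. Hence
$L_T=L_TP$. To obtain \eqref{key}, apply Theorem \ref{energy} to $Pf$ and use
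\eqref{restr}.
\end{proof}

\section{Unitary invariance and the model}

In this section, we prove the classification theorem and then, independently
of it, the model theorem.

Row contractions $T$ on $\cH$ and $T'$ on $\cH'$ are \emph{unitarily
equivalent} if $UT_i=T_i'U$, $i=1,\ldots,n$, for some unitary
$U:\cH\to\cH'$. Their constrained characteristic functions \emph{coincide} if
$$
(I\otimes\tau)\Theta_{J,T}=\Theta_{J,T'}(I\otimes\tau_*)
$$
for some unitaries $\tau:\cD_T\to\cD_{T'}$ and
$\tau_*:\cD_{T^*}\to\cD_{{T'}^*}$. The equivalence of (i) and (ii) below is
\cite[Theorem 2.5]{Po-II}.

\begin{theorem}\label{main}
Let $J\ne F_n^\infty$ be a WOT-closed two-sided ideal. For $J$-constrained
c.n.c.\ row contractions $T$ and $T'$, the following are equivalent:
\begin{enumerate}
\item[(i)] $T$ and $T'$ are unitarily equivalent;
\item[(ii)] $\Theta_{J,T}$ and $\Theta_{J,T'}$ coincide;
\item[(iii)] there is a unitary $\tau:\cD_T\to\cD_{T'}$ such that
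$$
(I\otimes\tau)\Theta_{J,T}\Theta_{J,T}^*(I\otimes\tau)^*
=\Theta_{J,T'}\Theta_{J,T'}^*.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $U$ implements (i), and put $U^{(n)}:=U\oplus\cdots\oplus U$.
Then $UT=T'U^{(n)}$, whence $U\Delta_T=\Delta_{T'}U$ and
$U^{(n)}\Delta_{T^*}=\Delta_{{T'}^*}U^{(n)}$. So $U$ and $U^{(n)}$ restrict to
unitaries $\tau$ and $\tau_*$ between the defect spaces. Relation
\eqref{theta} gives $(I\otimes\tau)\Theta_T=\Theta_{T'}(I\otimes\tau_*)$, and
compressing by $P$ gives (ii). Multiplying each side of the equality in (ii)
on the right by its adjoint gives (iii).

Assume (iii). Since $I\otimes\tau$ commutes with $P$, formula \eqref{key} for
$T$ and for $T'$ yields
$$
\|L_Tf\|=\|L_{T'}(I\otimes\tau)f\|,\qquad f\in F^2\otimes\cD_T.
$$
Both $L_T$ and $L_{T'}$ have dense range, so there is a unitary
$U:\cH\to\cH'$ with $UL_T=L_{T'}(I\otimes\tau)$. By \eqref{inter},
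$$
UT_iL_T=UL_TS_i=L_{T'}S_i(I\otimes\tau)=T_i'L_{T'}(I\otimes\tau)=T_i'UL_T.
$$
Hence $UT_i=T_i'U$, and the proof is complete.
\end{proof}

We turn to the model. Put
$\Delta_{J,T}:=(I-\Theta_{J,T}^*\Theta_{J,T})^{1/2}$ and
$$
\KK_{J,T}:=(\cN_J\otimes\cD_T)\oplus\overline{\ran\Delta_{J,T}},
\qquad \HH_{J,T}:=\KK_{J,T}\ominus\ran\Phi,
$$
where $\Phi:\cN_J\otimes\cD_{T^*}\to\KK_{J,T}$ is the isometry
$\Phi v:=\Theta_{J,T}v\oplus\Delta_{J,T}v$. Let
$Q:\HH_{J,T}\to\cN_J\otimes\cD_T$ be the first coordinate map.

Since $J$ is a left ideal, $B_iP=PS_i$. Together with \eqref{inter} and
$\Theta_{J,T}P=P\Theta_T$, this gives $\Theta_{J,T}B_i=B_i\Theta_{J,T}$; that
is, $\Theta_{J,T}$ is \emph{multi-analytic} with respect to $B_1,\ldots,B_n$.
As in \cite{Po-II}, it is called \emph{inner} if it is a partial isometry.
Recall also that $T$ is \emph{pure} if
$\sum_{|\alpha|=k}\|T_\alpha^*h\|^2\to0$ for every $h\in\cH$. The following
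is \cite[Theorem 2.2]{Po-II}. Its proof is a shortened form of the one given
there.

\begin{theorem}\label{model}
Let $T$ be a $J$-constrained c.n.c.\ row contraction. Then $Q$ is one-to-one,
the relations
\begin{equation}\label{mod}
Q\TT_i^*=B_i^*Q,\qquad i=1,\ldots,n,
\end{equation}
determine unique operators $\TT_i$ on $\HH_{J,T}$, and $T$ is unitarily
equivalent to $[\TT_1,\ldots,\TT_n]$.

Moreover, $T$ is pure if and only if $\Theta_{J,T}$ is inner. In that case,
$$
\HH_{J,T}=(\cN_J\otimes\cD_T)\ominus\ran\Theta_{J,T},
$$
and $\TT_i$ is the compression of $B_i\otimes I_{\cD_T}$ to this subspace.
\end{theorem}

\begin{proof}
If $0\oplus v\in\HH_{J,T}$, then $v$ lies in $\overline{\ran\Delta_{J,T}}$
and is orthogonal to it, so $v=0$. Thus $Q$ is one-to-one and $Q^*$ has dense
range. Let $L$ be the restriction of $L_T$ to $\cN_J\otimes\cD_T$. Since
$L_T=L_TP$, the operator $L$ has dense range and $LB_i=T_iL$. For
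$f\in\cN_J\otimes\cD_T$, the vector $Q^*f$ is the projection of $f\oplus0$
onto $\HH_{J,T}$. Hence, by \eqref{key},
$$
\|Q^*f\|^2=\|f\|^2-\|\Phi^*(f\oplus0)\|^2
=\|f\|^2-\|\Theta_{J,T}^*f\|^2=\|Lf\|^2.
$$
So there is a unitary $\Gamma:\cH\to\HH_{J,T}$ with $\Gamma L=Q^*$. The
operators $\TT_i:=\Gamma T_i\Gamma^*$ satisfy $\TT_iQ^*=Q^*B_i$, which is
\eqref{mod}. They are the only solutions because $Q$ is one-to-one.

By \eqref{tail}, $T$ is pure if and only if $L^*$ is an isometry. As $L^*$ is
one-to-one, this holds if and only if
$L^*L=I-\Theta_{J,T}\Theta_{J,T}^*$ is a projection, that is, if and only if
$\Theta_{J,T}$ is a partial isometry. In that case $\Delta_{J,T}$ is the
projection onto $\ker\Theta_{J,T}$, and
$\ran\Phi=\ran\Theta_{J,T}\oplus\ker\Theta_{J,T}$. This gives the stated form
of $\HH_{J,T}$. The map $Q$ is then the inclusion, and
$\TT_i=\TT_iQ^*Q=Q^*B_iQ$.
\end{proof}

\begin{remark}\label{compare}
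Two features of general ideals are absent from the classical setting.

First, the variety may have no points in the open ball at which to evaluate a
kernel. Take $n=1$ and $J=\psi H^\infty$, where $\psi$ is a nonconstant
singular inner function. The compressed shift on $H^2\ominus\psi H^2$ is pure
and $J$-constrained. Yet $\psi(Z)$ is invertible for every matrix $Z$ with
$\|Z\|<1$, since $\psi$ has no zeros in the disc.

Second, a pair $(\tau,\tau_*)$ which makes the constrained functions coincide
need not do so for the unconstrained ones. Take $T=0$ on $\CC$, and let $J$ be
generated by $S_1,\ldots,S_n$. Then $\Theta_{J,T}=0$ coincides with itself
through $\tau=1$ and any unitary $\tau_*$ on $\CC^n$. For
$\Theta_T=[R_1,\ldots,R_n]$, the choice $\tau=1$ forces $\tau_*=I$.

The proof of Theorem \ref{main} avoids both obstacles, since the construction
of $U$ uses neither point evaluations nor $\tau_*$.
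\end{remark}

\begin{remark}
Taking for $J$ the WOT-closed ideal generated by $S_iS_j-q_{ji}S_jS_i$,
$1\le i<j\le n$, one recovers the classification and the model for
$q$-commuting, and in particular commuting, c.n.c.\ row contractions.
\end{remark}

\end{document}
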